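\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\I}{\mathbb I}
\newcommand{\PP}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sA}{\mathsf A}
\newcommand{\sT}{\mathsf T}
\newcommand{\Lw}{L_{\mathrm{wt}_0}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
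\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Virasoro Constraints in positive characteristic]{Virasoro Constraints for moduli of sheaves\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety with a full exceptional collection. The Virasoro constraints of Bojko, Lim and Moreira for moduli of sheaves and complexes on $X$ are identities between integers, and they can be stated over any field. We show that they are false in every characteristic $p>0$, already when $X$ is a tower of projective bundles and the moduli space is a smooth curve of unobstructed complexes. For each curve of genus at least two, the possible values of the error term are exactly the multiples of $2p$. We also construct a component of a moduli space of stable rank two sheaves on a rational variety which violates a numerical consequence of the constraints. In the other direction, we prove that all the constraints hold modulo $p$ for smooth projective moduli spaces of unobstructed objects on $X$.
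\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth projective variety over an algebraically closed field $\kk$ of characteristic $p\geqslant 0$. Let $M$ be a projective moduli space of sheaves or complexes on $X$, with a universal object $\F$. The K\"unneth components of the Chern character of $\F$ are called descendents, and their integrals are the basic enumerative invariants of $M$. When $\kk=\C$, these integrals are expected to satisfy a universal system of linear relations, the Virasoro constraints.

Such relations go back to the Witten--Kontsevich theorem \cite{Wit91, Kon92} and to the conjecture of \cite{EHX97} in Gromov--Witten theory, for which a proof is presented in \cite{LW26}. They were carried over to stable pairs on threefolds and to Hilbert schemes of points in \cite{MOOP22} and \cite{Mor22}, and to sheaves of higher rank on surfaces in \cite{vB23}. The general conjecture is due to Bojko, Lim and Moreira \cite{BLM24}, who note that it extends from sheaves to objects of the derived category. They prove it for curves and for surfaces with only $(p,p)$-cohomology, using the wall-crossing formula of \cite{Joy21}. Representations of quivers, including quivers with relations in the quasi-smooth case, are treated in \cite{Boj23} and \cite{LM24}.

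All of these works are over $\C$, and in general the Virasoro operators involve the Hodge decomposition of $X$. But if $X$ has a full exceptional collection, then the operators depend only on the Euler form on $K_0(X)$, as they do for a quiver. The constraints then become identities between Chern numbers, and one can ask whether they hold in every characteristic. For acyclic quivers without relations they do, because the fine moduli spaces are smooth and projective over $\Z$. We do not know of any earlier work on the general question.

In this article, we answer it in the negative and describe what remains true. We work with \emph{unobstructed families} $(M,\F)$, defined in Section \ref{section descendents}. For such a family, $M$ is smooth and projective, the objects $F_m$ are simple and pairwise non-isomorphic, $T_mM=\Ext^1(F_m,F_m)$, and there are no self-extensions in degrees other than $0$ and $1$. The constraints take the form
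$$\int_M \xi(\Lw(D))=0\qquad\text{for all } D\in\D\,,$$
where $\D$ is the ring of integral descendents, $\xi$ is its realization on $M$ and $\Lw$ is the operator of \cite{BLM24}. When $M$ is a curve, they are equivalent to the vanishing of a single integer, the \emph{defect}
$$\delta(\F)=\deg\RHom(F_m,\F)-\deg\RHom(\F,F_m)\,.$$

\begin{theorem*}[Theorem \ref{theorem defects}]
Let $C$ be a smooth projective curve of genus at least $2$ over $\kk$. The defects of the unobstructed families $(C,\F)$ on varieties with a full exceptional collection are exactly the integers in $2p\Z$. Each of them occurs on a tower of projective bundles. In particular, the Virasoro constraints fail in every positive characteristic.
\end{theorem*}

A tower of projective bundles has an affine paving and its Hodge numbers lie on the diagonal. So this failure cannot be removed by a different choice of Hodge grading. The objects in the theorem are complexes. The defect is defined on any $X$, and over $\C$ the conjecture of \cite{BLM24} forces it to vanish for sheaves of positive rank (Remark \ref{remark over C}). Our second result shows that this also fails for stable sheaves.

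\begin{theorem*}[Theorem \ref{theorem sheaves}]
Let $p>0$. There is a polarized smooth projective rational variety $X$ over $\kk$, and a connected component $C$ of the moduli space of semistable rank two sheaves on $X$, with the following properties. The component $C$ is a smooth curve of slope-stable sheaves, it carries a universal sheaf $\F$, the family $(C,\F)$ is unobstructed, and $\delta(\F)=\pm(p^3-1)$.
\end{theorem*}

The variety in the second theorem has odd cohomology. For varieties with a full exceptional collection, the divisibility by $p$ in the first theorem extends to moduli spaces of all dimensions.

\begin{theorem*}[Theorem \ref{theorem congruence}]
Let $(M,\F)$ be an unobstructed family on a variety with a full exceptional collection. Then
$$\int_M \xi(\Lw(D))\in p\Z\qquad\text{for all } D\in\D\,.$$
\end{theorem*}

The case $p=0$ of this theorem shows that the counterexamples of Theorem \ref{theorem defects} are due to the characteristic, and not to the generality of our notion of a moduli space.

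The source of these counterexamples is a phenomenon found by Keel \cite[Section 3]{Kee99}. He observed that a line bundle on $C\times C$ which is trivial on the diagonal can be semiample in characteristic $p$ although it is not in characteristic zero. We turn such line bundles into moduli spaces with the help of Efimov's finiteness theorem for dg categories \cite{Efi23} and Orlov's geometric realization theorem \cite{Orl16}. The construction of stable sheaves is an explicit form of the gluing in \cite{Orl16}. The proof of the congruences uses the calculus of Atiyah classes developed in \cite{Kap99} and \cite{Mar09}.

Our results have three limitations. The counterexamples are proper open subspaces of moduli spaces, and we do not describe the other components with the same Chern character. We have no counterexample with $\dim X\leqslant3$. Finally, we do not prove the congruences for virtual classes of obstructed moduli spaces.

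Section \ref{section descendents} sets up the constraints over $\kk$ and introduces the defect. In Section \ref{section diagonal}, we study line bundles near the diagonal of $C\times C$. The possible defects are computed in Section \ref{section towers}, and the example with stable sheaves is given in Section \ref{section sheaves}. Section \ref{section congruence} contains the proof of the congruences.

\section{Descendents and the Defect}\label{section descendents}
Varieties are smooth, connected and projective over $\kk$. Pullbacks, tensor products and duals of complexes are derived.

\begin{definition}
Let $M$ be a variety, let $\F\in D^b(M\times X)$, and write $F_m=\F|_{\{m\}\times X}$. We call $(M,\F)$ an unobstructed family on $X$ if the following hold for all $m\in M(\kk)$.
\begin{enumerate}[\upshape (U1)]
\item $\Hom(F_m,F_m)=\kk$ and $\Ext^i(F_m,F_m)=0$ for $i\neq0,1$.
\item The Kodaira--Spencer map $T_mM\to\Ext^1(F_m,F_m)$ is bijective.
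\item $F_m\not\cong F_{m'}$ for $m'\neq m$.
\end{enumerate}
\end{definition}

For $\F,\G\in D^b(M\times X)$, we define a complex on $M\times M$ by
$$\E(\F,\G):=R\pi_{12*}(\pi_{13}^*\F^\vee\otimes\pi_{23}^*\G)\,,$$
where $\pi_{ij}$ are the projections from $M\times M\times X$. Its fiber at $(m,m')$ is $\RHom(F_m,G_{m'})$. We write $\E=\E(\F,\F)$.

Let $\Phi:D^b(M)\to D^b(X)$ be the Fourier--Mukai functor with kernel $\F$. Its left adjoint $\Psi$ has kernel $\F^\vee\otimes\omega_X[\dim X]$. So Grothendieck duality along $\pi_{12}$ shows that
\begin{equation}\label{equation kernel}
\E^\vee\ \text{ is the kernel of }\ \Psi\circ\Phi\,.
\end{equation}

Suppose that $X$ has a full exceptional collection $G_1,\dots,G_n$, and put $\chi_{ij}=\chi(G_i,G_j)$. The dual collection gives objects $G_i^*$ such that $R\Gamma(G_i^*\otimes G_j)$ is $\kk$ for $i=j$ and zero otherwise. Let $V_i=R\pi_{M*}(\F\otimes G_i^*)$. Then
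\begin{equation}\label{equation classes}
[\F]=\sum_i[V_i\boxtimes G_i]\qquad\text{and}\qquad[\E]=\sum_{i,j}\chi_{ij}\,[V_i^\vee\boxtimes V_j]
\end{equation}
in $K_0(M\times X)$ and $K_0(M\times M)$ respectively.

\begin{definition}[Virasoro constraints]
Let $\D$ be the polynomial ring over $\Z$ in symbols $P_a^i$ of degree $a$, for $1\leqslant i\leqslant n$ and $a\geqslant0$. Let $\xi:\D\to\mathrm{CH}^\bullet(M)$ send $P_a^i$ to $a!\ch_a(V_i)$, by which we mean the rank if $a=0$ and the $a$-th Newton polynomial in the Chern classes otherwise. For $k\geqslant-1$, let $L_k=R_k+T_k$, where
\begin{itemize}
\item $R_k$ is the derivation with $R_k(P_a^i)=aP^i_{a+k}$,
\item $T_k$ is multiplication by $\sum_{a+b=k}\sum_{i,j}\chi_{ij}P_a^iP_b^j$.
\end{itemize}
Put
$$\Lw:=\sum_{k\geqslant-1}(-1)^k\,L_k\circ\frac{R_{-1}^{k+1}}{(k+1)!}\,.$$
We say that $(M,\F)$ satisfies the Virasoro constraints if $\int_M\xi(\Lw(D))=0$ for all $D\in\D$.
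\end{definition}

The operator $R_{-1}^j/j!$ sends $P_a^i$ to $\binom ajP^i_{a-j}$. By the Leibniz rule it preserves $\D$, so the integrals above are integers. When $\kk=\C$, the substitution
$$P_a^i=a!\ch_a^{\mathrm H}(\ch(G_i^*)\td(X))$$
identifies these operators and constraints with those of \cite{BLM24}. This is the form in which they are written for quivers in \cite{Boj23} and \cite{LM24}.

Now let $M=C$ be a curve, and let $\Delta\subset C\times C$ be the diagonal. For an arbitrary variety $X$, we define the defect of $(C,\F)$ to be
$$\delta(\F):=\deg\E|_{\{m\}\times C}-\deg\E|_{C\times\{m\}}\,.$$

\begin{lemma}\label{lemma defect}
Let $(C,\F)$ be an unobstructed family on a variety with a full exceptional collection. It satisfies the Virasoro constraints if and only if $\delta(\F)=0$.
\end{lemma}
\begin{proof}
Let $V_i$ have rank $r_i$ and degree $d_i$. By \eqref{equation classes},
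$$\delta(\F)=\sum_{i,j}\chi_{ij}(r_id_j+d_ir_j)=\int_C\xi(T_1)\,.$$
Also $\xi(T_0)=\chi(F_m,F_m)=0$. Since $\Lw$ lowers degrees by one, we only need to consider $D$ of degree $2$. Then $R_0R_{-1}D=R_{-1}D$ and $R_1R_{-1}^2D=0$, so
$$\Lw(D)=T_0\cdot R_{-1}D-\tfrac12\,T_1\cdot R_{-1}^2D\,.$$
Hence $\int_C\xi(\Lw(D))$ is a multiple of $\delta(\F)$. For $D=P_2^i$ it equals $-r_i\,\delta(\F)$. If $\delta(\F)\neq0$, then some $r_i$ is nonzero, and the lemma follows.
\end{proof}

\begin{remark}\label{remark over C}
Let $\kk=\C$, let $X$ be arbitrary, and let $(C,\F)$ be an unobstructed family of sheaves of positive rank. Write $c_1(\E)=c'+c''$ according to the decomposition $\Omega_{C\times C}=\pi_1^*\Omega_C\oplus\pi_2^*\Omega_C$. By Grothendieck--Riemann--Roch, the element $T_1$ of \cite{BLM24} is realized as $(c''-c')|_\Delta$. The computation above, with $D=\ch_2^{\mathrm H}(\mathrm{pt})$, shows that the constraints force its integral to vanish. The components of $c'$ and $c''$ in $H^1(C)\otimes H^1(C)$ are complex conjugate, so the real part of this integral is $\delta(\F)$. Thus $\delta(\F)=0$ is a consequence of the constraints which makes no reference to Hodge theory.
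\end{remark}

\begin{lemma}\label{lemma criterion}
A family $(C,\F)$ satisfies \textup{(U1)} and \textup{(U2)} if and only if, on an open neighbourhood of $\Delta$, the complex $\E$ is a line bundle on $\Delta$ placed in degree $1$.
\end{lemma}
\begin{proof}
Under either condition, the fiber of $\E$ at each point $(m,m)$ has one-dimensional cohomology in degrees $0$ and $1$, and no other cohomology. So (U1) holds, and near $(m,m)$ the complex $\E$ is represented by $h:\O\to\O$ in degrees $0,1$, where $h$ vanishes along $\Delta$.

Restrict $\E$ to $\{m\}\times\Spec\kk[\epsilon]$ along a nonzero tangent vector $v$ at $m$. The resulting connecting map $\Hom(F_m,F_m)\to\Ext^1(F_m,F_m)$ is multiplication by the derivative of $h$ in this direction. It also sends the identity to the Kodaira--Spencer class of $v$. Therefore (U2) holds at $m$ exactly when $h$ is a local equation of $\Delta$ at $(m,m)$.
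\end{proof}

\section{Line bundles near the diagonal}\label{section diagonal}
In this section and the next, $C$ is a curve of genus $g\geqslant2$. The following proposition is a sharp form of the dichotomy in \cite[Section 3]{Kee99}, where the case $A=\omega_C$, $B=\O_C$ is considered.

\begin{proposition}\label{proposition diagonal}
Let $A$ and $B$ be line bundles on $C$. Then $(A\boxtimes B)(\Delta)$ is trivial on an open neighbourhood of $\Delta$ if and only if
$$A\otimes B\cong\omega_C\qquad\text{and}\qquad \deg A-(g-1)\in p\Z\,.$$
\end{proposition}
\begin{proof}
The first condition says that the restriction to $\Delta$ is trivial, so we may assume it. Choose a line bundle $L$ of degree $g-1$ with no cohomology, and put $L'=\omega_C\otimes L^{-1}$. Since $L\boxtimes L'$ has no cohomology, the sequence
$$0\to L\boxtimes L'\to(L\boxtimes L')(\Delta)\to\O_\Delta\to0$$
gives a section of the middle term which restricts to $1$ on $\Delta$. This is the classical Szeg\H{o} kernel. Hence, near $\Delta$, we have
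$$(A\boxtimes B)(\Delta)\cong\cN:=N\boxtimes N^{-1}\,,\qquad N=A\otimes L^{-1}\,.$$

A trivialization of $\cN$ on $2\Delta$ extending the canonical one on $\Delta$ is the same as a connection on $N$. A connection exists if and only if the Atiyah class of $N$ vanishes in $H^1(C,\omega_C)\cong\kk$. Up to sign this class is $\deg N$. So $\cN|_{2\Delta}$ is trivial if and only if $\deg N\in p\Z$. This proves that the second condition is necessary.

Conversely, suppose that $\cN|_{2\Delta}$ is trivial. For $n\geqslant2$, we have exact sequences
$$0\to\omega_C^{n}\to\cN|_{(n+1)\Delta}\to\cN|_{n\Delta}\to0\,,$$
and $H^1(C,\omega_C^n)=0$ because $g\geqslant2$. So the section $1$ of $\cN|_\Delta$ extends to the formal neighbourhood of $\Delta$.

Let $f:C\times C\to\mathrm{Jac}(C)$ be the difference map. Its fiber over $0$ is $\Delta$ as a set. By the theorem on formal functions, the completion of the stalk $(f_*\cN)_0$ is $\varprojlim H^0(n\Delta,\cN)$. The map $(f_*\cN)_0\to H^0(\Delta,\cN)=\kk$ is therefore nonzero after completion, hence nonzero. Thus $\cN$ has a section on a neighbourhood of $\Delta$ which vanishes nowhere on $\Delta$. It trivializes $\cN$ on a smaller neighbourhood.
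\end{proof}

\section{Computing the defects on towers of projective bundles}\label{section towers}
We use two results on dg categories, both valid over any field.

\begin{theorem}[{Efimov, main theorem of \cite{Efi23}}]\label{theorem efimov}
Let $\Gamma$ be a homotopically finitely presented dg algebra. Suppose that the class of the diagonal bimodule lies in the image of
$$K_0(\Gamma)\otimes K_0(\Gamma^{\mathrm{op}})\to K_0(\Gamma\otimes\Gamma^{\mathrm{op}})\,.$$
Then $\Gamma$ is Morita equivalent to a dg quotient $\mathcal B/\mathcal S$, where $\mathcal B$ is a proper pretriangulated dg category with a full exceptional collection.
\end{theorem}

\begin{theorem}[{Orlov, \cite[Theorem 5.8]{Orl16}}]\label{theorem orlov}
A proper pretriangulated dg category with a full exceptional collection is quasi-equivalent to a full subcategory of $\Perf(X)$, where $X$ is a tower of projective bundles over $\kk$.
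\end{theorem}

A tower of projective bundles has a full exceptional collection by \cite{Orl92}. We now show that the complex $\E$ can be prescribed away from the diagonal, subject to a condition in $K$-theory.

\begin{proposition}\label{proposition realization}
Let $K\in D^b(C\times C)$ be such that $[\O_\Delta]-[K]$ lies in the image of $K_0(C)\otimes K_0(C)$. Then there is a tower of projective bundles $X$ and an object $\F\in D^b(C\times X)$ with
$$\E(\F,\F)\cong\O_\Delta^\vee\oplus K^\vee[-1]\,.$$
\end{proposition}
\begin{proof}
Choose a dg algebra $\Lambda$ with $\Perf(\Lambda)\simeq\Perf(C)$. By \cite{Toe07}, perfect $\Lambda$-bimodules correspond to Fourier--Mukai kernels in $D^b(C\times C)$. The diagonal bimodule corresponds to $\O_\Delta$, and external products correspond to external products. Let $N$ be a cofibrant bimodule corresponding to $K$, and form the tensor algebra
$$\Gamma=T_\Lambda(N)=\Lambda\oplus N\oplus(N\otimes_\Lambda N)\oplus\cdots\,,$$
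with its augmentation $\varepsilon:\Gamma\to\Lambda$.

We check the hypotheses of Theorem \ref{theorem efimov}. The algebra $\Lambda$ is smooth and proper, so it is homotopically finitely presented by \cite[Corollary 2.13]{TV07}. For a dg algebra $\Gamma'$, the homotopy fiber of $\mathrm{Map}(\Gamma,\Gamma')\to\mathrm{Map}(\Lambda,\Gamma')$ over a given map is the space of $\Lambda$-bimodule maps from $N$ to $\Gamma'$. This commutes with filtered homotopy colimits because $N$ is perfect. Hence $\Gamma$ is homotopically finitely presented. Next, there is an exact triangle of $\Gamma$-bimodules
\begin{equation}\label{equation triangle}
\Gamma\otimes_\Lambda N\otimes_\Lambda\Gamma\longrightarrow\Gamma\otimes_\Lambda\Gamma\longrightarrow\Gamma\,,
\end{equation}
whose first map is $a\otimes x\otimes b\mapsto ax\otimes b-a\otimes xb$. So the diagonal class of $\Gamma$ is induced from $[\Lambda]-[N]$. By assumption, this is a combination of external products, and induction preserves external products.

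Theorems \ref{theorem efimov} and \ref{theorem orlov} now give a category $\mathcal B\subset\Perf(X)$ and a quotient functor $\mathcal B\to\Perf(\Gamma)$, up to direct summands. The subcategory $\mathcal B$ is admissible, since it is generated by an exceptional collection. Let
$$Q:\Perf(X)\to\mathcal B\to\Perf(\Gamma)$$
be the composite of the left adjoint of the inclusion with the quotient functor. On unbounded derived categories, both factors have fully faithful right adjoints. So the right adjoint $Q^R$ of $Q$ satisfies $QQ^R\simeq\id$.

Put $\Psi=\varepsilon^*Q:\Perf(X)\to\Perf(C)$. This is a Fourier--Mukai functor by \cite{Toe07}. Its right adjoint $\Phi=Q^R\varepsilon_*$ therefore has a kernel $\F\in D^b(C\times X)$. We have $\Psi\Phi\simeq\varepsilon^*\varepsilon_*$ as dg functors, and the latter is given by the bimodule $\Lambda\otimes^L_\Gamma\Lambda$. The first map of \eqref{equation triangle} becomes zero after tensoring with $\Lambda$ on both sides, so
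$$\Lambda\otimes^L_\Gamma\Lambda\cong\Lambda\oplus N[1]\,.$$
By \eqref{equation kernel}, we get $\E^\vee\cong\O_\Delta\oplus K[1]$.
\end{proof}

\begin{theorem}\label{theorem defects}
Let $C$ be a curve of genus $g\geqslant2$.
\begin{enumerate}
\item If $(C,\F)$ is an unobstructed family on a variety with a full exceptional collection, then $\delta(\F)\in2p\Z$.
\item Every element of $2p\Z$ is the defect of an unobstructed family $(C,\F)$ on a tower of projective bundles. One can arrange that $\Ext^i(F_m,F_{m'})=0$ for all $i\leqslant0$ and $m\neq m'$.
\end{enumerate}
If $p>0$, the families in \textup{(2)} with nonzero defect do not satisfy the Virasoro constraints.
\end{theorem}
\begin{proof}
(1) By \eqref{equation classes}, we have $\det\E\cong A\boxtimes B$ for line bundles $A$ and $B$. By Lemma \ref{lemma criterion}, $\det\E\cong\O(-\Delta)$ near $\Delta$. So Proposition \ref{proposition diagonal} applies and gives
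$$\delta(\F)=\deg B-\deg A=2(g-1-\deg A)\in2p\Z\,.$$

(2) Let $e\in p\Z$. Choose $A$ of degree $g-1-e$, and put $B=\omega_C\otimes A^{-1}$. By Proposition \ref{proposition diagonal}, there is an open set $U\supset\Delta$ on which $A\boxtimes B\cong\O(-\Delta)$. The class
$$[\O_\Delta]-[\O_{C\times C}]+[A\boxtimes B]$$
restricts to zero in $K_0(U)$. By the localization sequence, it equals $[K']-[K'']$ for coherent sheaves $K'$ and $K''$ supported outside $U$. Put $K=K'\oplus K''[1]$. Then
$$[\O_\Delta]-[K]=[\O_C\boxtimes\O_C]-[A\boxtimes B]\,,$$
so Proposition \ref{proposition realization} gives $X$ and $\F$ with $\E\cong\O_\Delta^\vee\oplus K^\vee[-1]$.

On $U$, we have $\E\cong\O_\Delta(\Delta)[-1]$, so (U1) and (U2) hold by Lemma \ref{lemma criterion}. The derived fibers of $K$ lie in degrees $\leqslant0$, so the fibers of $\E$ outside $\Delta$ lie in degrees $\geqslant1$. This gives the stated vanishing, and in particular (U3). Finally, $[\E]=[\O]-[A^{-1}\boxtimes B^{-1}]$. Hence $\det\E\cong A\boxtimes B$ and $\delta(\F)=2e$.

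The last assertion follows from Lemma \ref{lemma defect}.
\end{proof}

\section{Stable sheaves with nonzero defect}\label{section sheaves}
Let $p>0$ and $q=p^3$. In this section the graph of Frobenius plays the role of $K$. Choose a basis $1,u,v$ of $\mathbf F_q$ over $\mathbf F_p$, and let $C$ be the smooth plane curve
$$x^{q-1}+u\,y^{q-1}+v\,z^{q-1}=0\,.$$
At a point of $\PP^2(\mathbf F_q)$, the left side is the sum of a nonempty subset of $\{1,u,v\}$, which is nonzero. So the $\kk$-linear $q$-power Frobenius $\Fr:C\to C$ has no fixed point. Its graph $Z\subset C\times C$ is disjoint from $\Delta$ and satisfies
\begin{equation}\label{equation bidegree}
Z\cdot(\{m\}\times C)=1\,,\qquad Z\cdot(C\times\{m\})=q\,.
\end{equation}

Embed $C$ in $\PP^3$, and let $B$ be the blow-up of $\PP^3$ along $C$. Let $j:S\to B$ be the exceptional divisor, with projection $\pi:S\to C$ and fibers $\ell_m$. The line bundle $\O(S)$ has degree $-1$ on $\ell_m$. Let $\Sigma\subset C\times B$ be the image of $(\pi,j)$, and let $\I$ be its ideal sheaf. This is a flat family whose fiber $I_m$ is the ideal sheaf of $\ell_m$.

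\begin{lemma}\label{lemma ideals}
We have $\E(\I,\I)\cong\O_\Delta^\vee$.
\end{lemma}
\begin{proof}
The functor $j_*\pi^*:D^b(C)\to D^b(B)$ is fully faithful by \cite{Orl92}. For every $V\in D^b(C)$, we have
$$\RHom(j_*\pi^*V,\O_B)=R\Gamma(S,\pi^*V^\vee\otimes\O(S))[-1]=0\,.$$
So left mutation through the exceptional object $\O_B$ is fully faithful on the image of $j_*\pi^*$. Up to a shift, the composite sends $V$ to the fiber of $R\Gamma(V)\otimes\O_B\to j_*\pi^*V$, and this is the functor with kernel $\I$. The lemma follows from \eqref{equation kernel}.
\end{proof}

Consider the following smooth subvarieties of $B\times B$. Let $W_0$ be the diagonal, and let
$$W_1=\{(s,s')\in S\times S:\pi(s')=\Fr(\pi(s))\}\,.$$
Both have dimension $3$, and they are disjoint because $\Fr$ has no fixed point. Let $W=W_0\sqcup W_1$. Let $\cM$ be the line bundle on $W$ which is trivial on $W_0$ and is the restriction of $\O(S)\boxtimes\O(S)$ on $W_1$. Pushing forward $(\I^\vee\boxtimes\I)|_{C\times C\times W_1}\otimes\cM$ to $C\times C$ gives a complex $\E_1$.

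\begin{lemma}\label{lemma frobenius}
The complex $\E_1$ is a shift of a line bundle on $Z$.
\end{lemma}
\begin{proof}
Inside $C\times S$, the subvariety $\Sigma$ is the Cartier divisor $(\id\times\pi)^{-1}(\Delta)$. The derived restriction of $\O_\Sigma$ from $C\times B$ to $C\times S$ has cohomology sheaves $\O_\Sigma$ and $\O_\Sigma(-S)$. So $\I|_{C\times S}$ is an iterated extension of shifts of $\O$, $\O_\Sigma$ and $\O_\Sigma(-S)$.

After twisting by $\O(S)$, these three pieces have degrees $-1,-1,0$ on the fibers of $\pi$. Their duals, twisted by $\O(S)$, have degrees $-1,-1,-2$. In both cases only the last piece survives pushforward along $\id\times\pi$. Hence
$$J=R(\id\times\pi)_*\big(\I|_{C\times S}(S)\big)\quad\text{and}\quad J'=R(\id\times\pi)_*\big(\I^\vee|_{C\times S}(S)\big)$$
are shifts of line bundles on $\Delta$.

By the K\"unneth formula, $\E_1$ is the pushforward of $J'(m,c)\otimes J(m',\Fr(c))$ from $C^3$ along the variable $c$. The divisors $\{m=c\}$ and $\{m'=\Fr(c)\}$ meet transversally in a curve which maps isomorphically to $Z$. This proves the lemma.
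\end{proof}

Write $\cM$ as a difference of two very ample line bundles. For some $N\geqslant4$, this gives a map $W\to\PP^N\times\PP^N$ under which $\O(1,-1)$ pulls back to $\cM$. Together with the inclusion in $B\times B$, it embeds $W$ in
$$Y=B\times B\times\PP^N\times\PP^N\,.$$
Let $\sigma:X\to Y$ be the blow-up along $W$, with exceptional divisor $E$. The variety $X$ is rational. Let $\rho=(\rho_1,\rho_2):X\to B\times B$ be the projection, and put
$$\cL=\sigma^*\O(1,-1)\otimes\O(-E)\,.$$
We have $R\sigma_*\O=R\sigma_*\O(E)=\O_Y$, while $R\sigma_*\O(-E)$ is the ideal sheaf of $W$. Both $\O(1,-1)$ and $\O(-1,1)$ have no cohomology on $\PP^N\times\PP^N$. Therefore
\begin{equation}\label{equation pushforwards}
R\rho_*\O=\O\,,\qquad R\rho_*\cL^{-1}=0\,,\qquad R\rho_*\cL=\cM[-1]\,,
\end{equation}
where $\cM$ is regarded as a sheaf on $B\times B$.

On $C\times X$, define $\I'=\rho_1^*\I$ and $\I''=\rho_2^*\I\otimes\cL$. The sets $\rho_i^{-1}(\ell_m)$ have codimension $2$ in $X$. This is clear outside $E$, and no component of $E$ maps into $\ell_m$. Since $I_m$ has a locally free resolution of length one, the fibers $I_m'$ and $I_m''$ are sheaves of projective dimension at most one which are locally free outside codimension $2$. So they are torsion-free of rank one, and $\I'$ and $\I''$ are flat over $C$.

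The projection formula and \eqref{equation pushforwards} give
\begin{gather*}
\E(\I',\I')\cong\E(\I'',\I'')\cong\E(\I,\I)\,,\qquad\E(\I'',\I')=0\,,\\
\E(\I',\I'')[1]\cong\E(\I,\I)\oplus\E_1\,,
\end{gather*}
where the last two summands come from $W_0$ and $W_1$. Restrict the last isomorphism to $\Delta$. The identity of $\I$ then defines an extension
\begin{equation}\label{equation extension}
0\to\I''\to\F\to\I'\to0
\end{equation}
on $C\times X$.

\begin{theorem}\label{theorem sheaves}
The family $(C,\F)$ is unobstructed and $\delta(\F)=\pm(q-1)$. There is a polarization of $X$ for which all $F_m$ are slope-stable, and $C$ is then a connected component of the moduli space of semistable sheaves.
\end{theorem}
\begin{proof}
The isomorphisms above are natural in $\I$. Hence the connecting map $\E(\I',\I')\to\E(\I',\I'')[1]$ of \eqref{equation extension} is, up to sign, the inclusion of the first summand. So $\E(\I',\F)\cong\E_1[-1]$. Also $\E(\I'',\F)\cong\E(\I,\I)$. By Lemma \ref{lemma ideals}, we obtain an exact triangle
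$$\E_1[-1]\to\E(\F,\F)\to\O_\Delta^\vee\,.$$
Since $Z\cap\Delta=\varnothing$, Lemmas \ref{lemma frobenius} and \ref{lemma criterion} give (U1) and (U2). They also give $c_1(\E)=-\Delta\pm Z$, so $\delta(\F)=\pm(q-1)$ by \eqref{equation bidegree}.

The sheaf $F_m$ is locally free on the open set
$$X_m=X\setminus\big(\rho_1^{-1}(\ell_m)\cup\rho_2^{-1}(\ell_m)\big)\,.$$
Near a general point of $\rho_2^{-1}(\ell_m)\setminus E$, the sheaf $I'_m$ is free and $I''_m$ is not, so $F_m$ is not locally free there. Such a point lies in $X_{m'}$ for $m'\neq m$. This proves (U3).

For stability, we first note that the extension of $I_m'$ by $I_m''$ does not split outside any closed subset of codimension at least $2$. Indeed, a splitting would extend to $X_m$, where all three sheaves are locally free. But on $X_m$ the extension class lies in
$$H^1(X_m,\cL)=H^0\big(W\cap(B\setminus\ell_m)^2,\cM\big)\,,$$
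and it is equal to $1$ on $W_0$. It follows that a rank one subsheaf of $F_m$ either lies in $I''_m$, or embeds in $I_m'$ with first Chern class $-D$ for a nonzero effective divisor $D$.

Let $n=\dim X$. Let $H_0$ be an ample divisor on $X$, and let $h_1,h_2$ be the pullbacks of the hyperplane classes of the two copies of $\PP^N$. Put $H=H_0+t_1h_1+t_2h_2$ with $t_1,t_2\geqslant0$. Since $N>\dim W$, a general fiber of either map $X\to\PP^N$ misses $E$. On these fibers $\cL$ has class $-h_2$ and $h_1$ respectively. So $\cL\cdot H^{n-1}$ is negative for $t_1\gg0$, $t_2=0$, and positive for $t_2\gg0$, $t_1=0$. By continuity, there are rational $t_1,t_2\geqslant0$ with
$$-1<\cL\cdot H^{n-1}<0\,.$$
Every nonzero effective divisor satisfies $D\cdot H^{n-1}\geqslant D\cdot H_0^{n-1}\geqslant1$. So every rank one subsheaf of $F_m$ has degree at most $\cL\cdot H^{n-1}$, which is less than the slope $\frac12\cL\cdot H^{n-1}$ of $F_m$. Thus $F_m$ is slope-stable.

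The moduli space of semistable sheaves is projective by \cite{Lan04}. By (U1), it is smooth at each $F_m$. By (U2) and (U3), the map from $C$ to it is \'etale and injective, hence an open immersion. The image is closed because $C$ is proper.
\end{proof}

\section{Virasoro Constraints modulo $p$}\label{section congruence}
Let $X$ have a full exceptional collection, and let $(M,\F)$ be an unobstructed family with $\dim M=d$. We will deduce the congruences from an integration by parts formula in the Hodge cohomology of $M$.

Put
$$\sA_j=\Omega_M^j[j]\,,\qquad\sA=\bigoplus_j\sA_j\,,\qquad\sT=T_M[-1]=\sA_1^\vee\,.$$
With the Koszul sign rule, $\sA$ is a commutative algebra in $D^b(M)$, and
$$\Hom(\O_M,\sA)=\bigoplus_jH^j(M,\Omega_M^j)$$
is a commutative ring. All morphisms below have degree zero, so every sign is accounted for by the symmetry of the tensor product.

Contraction defines a map $c:\sT\otimes\sA\to\sA$ which satisfies the Leibniz rule in its second argument. A morphism $\nu:\O_M\to\sT\otimes\sA_{k+1}$ gives a derivation $\partial_\nu:\sA\to\sA$, which contracts the argument with the first factor of $\nu$ and multiplies by the second. We define
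$$\dv(\nu):=c\circ\nu\in H^k(M,\Omega_M^k)\,.$$

\begin{lemma}\label{lemma parts}
For $\omega\in H^{d-k}(M,\Omega_M^{d-k})$, we have $\partial_\nu(\omega)+\dv(\nu)\,\omega=0$.
\end{lemma}
\begin{proof}
By the Leibniz rule, the left side is $\dv(\nu\omega)$. The product $\nu\omega$ takes values in $\sT\otimes\sA_{d+1}$, which is zero.
\end{proof}

We use the standard properties of Atiyah classes, for which we refer to \cite[Section 10.1]{HL10} and \cite{Mar09}. For a complex $V$ on $M$, let $\at_V^a:V\to\sA_a\otimes V$ denote the $a$-th power of its Atiyah class. Define a ring homomorphism
$$\bar\xi:\D\to\Hom(\O_M,\sA)\,,\qquad\bar\xi(P_a^i)=\tr(\at_{V_i}^a)\,.$$
By the splitting principle, this is $\xi$ followed by the cycle class map to Hodge cohomology, up to a sign depending only on the degree. The cycle class map exists in every characteristic and is compatible with products and proper pushforward \cite[Section 3]{CR11}. So for $D$ of degree $d$,
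\begin{equation}\label{equation cycle}
\bar\xi(D)=0\quad\Longleftrightarrow\quad\int_M\xi(D)\in p\Z\,.
\end{equation}

Let $\at:\F\to\sA_1\otimes\F$ be the component of the Atiyah class of $\F$ along $M$, and let
$$\cH=R\pi_{M*}(\F^\vee\otimes\F)=\E|_\Delta\,.$$
Contraction with $\at$ gives a map $\kappa:\sT\to\cH$, whose fibers are the Kodaira--Spencer maps. By (U1) and (U2), the identity of $\F$ and $\kappa$ define an isomorphism
\begin{equation}\label{equation splitting}
\O_M\oplus\sT\xrightarrow{\ \sim\ }\cH\,.
\end{equation}
For each $k\geqslant-1$, we can therefore write uniquely
\begin{equation}\label{equation power}
\at^{k+1}=s_k\cdot\id+\kappa(\nu_k)\,,
\end{equation}
with $s_k:\O_M\to\sA_{k+1}$ and $\nu_k:\O_M\to\sT\otimes\sA_{k+1}$. Note that $s_{-1}=1$.

\begin{lemma}\label{lemma derivation}
For $k\geqslant0$ and $D\in\D$, we have
$$\partial_{\nu_k}\bar\xi(D)=\bar\xi(R_kD)-s_k\,\bar\xi(R_{-1}D)\,.$$
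\end{lemma}
\begin{proof}
The operator $\partial_{\nu_k}$ acts as a derivation of the algebra $\Hom(\F,\sA\otimes\F)$. By the definition of $\kappa$,
$$\partial_{\nu_k}(\at)=\kappa(\nu_k)=\at^{k+1}-s_k\cdot\id\,.$$
The element $s_k\cdot\id$ is central, so
$$\partial_{\nu_k}(\at^a)=a\at^{a+k}-a\,s_k\at^{a-1}\,.$$
The functor $R\pi_{M*}(-\otimes G_i^*)$ induces an algebra homomorphism to $\Hom(V_i,\sA\otimes V_i)$. It commutes with $\partial_{\nu_k}$ and sends $\at$ to $\at_{V_i}$. Applying it and taking traces proves the lemma for $D=P_a^i$. Both sides are derivations in $D$, so the general case follows.
\end{proof}

\begin{lemma}\label{lemma divergence}
For $k\geqslant0$, we have $\dv(\nu_k)=\bar\xi(T_k)-(k+1)s_{k-1}$.
\end{lemma}
\begin{proof}
Consider the operator
$$\Theta:\cH\to\sA_k\otimes\cH\,,\qquad\varphi\mapsto\sum_{a+b=k}\at^b\circ\,\varphi\circ\at^a\,.$$
We compute its trace in two ways.

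First we use the decomposition \eqref{equation splitting}. Since $\Theta(\id)=(k+1)\at^k$, the diagonal block of $\Theta$ on $\O_M$ is $(k+1)s_{k-1}$. By the Leibniz rule, $\Theta\circ\kappa$ is the contraction of $\sT$ with the form part of $\at^{k+1}$. By \eqref{equation power}, the diagonal block on $\sT$ is then the map $\sT\to\sT\otimes\sA_k$ which contracts its argument with the form part of $\nu_k$. Taking its trace amounts to inserting the $\sT$-factor of $\nu_k$ as the argument, which gives $c\circ\nu_k$. Hence
$$\tr\Theta=(k+1)s_{k-1}+\dv(\nu_k)\,.$$

For the second computation, let $U$ be a complex on $M\times M$. Write its Atiyah class as $\at_1+\at_2$ according to the two factors, and put
$$\tau_{a,b}(U)=(-1)^a\tr(\at_1^a\at_2^b)\big|_\Delta\in H^{a+b}(M,\Omega_M^{a+b})\,.$$
This is additive on $K_0(M\times M)$, for the same reason as the Chern character. Indeed, for an exact sequence of bundles one can choose local connections which make the \v{C}ech cocycles of $\at_1$ and $\at_2$ block triangular.

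Atiyah classes satisfy the Leibniz rule for tensor products, and the Atiyah class of a dual is minus the transpose. So
$$\tau_{a,b}(V_i^\vee\boxtimes V_j)=\bar\xi(P_a^iP_b^j)\,.$$
They also commute with pushforward along the constant factor $X$. So on $\E|_\Delta=\cH$, the classes $-\at_1$ and $\at_2$ act by precomposition and postcomposition with $\at$. Using \eqref{equation classes}, we obtain
$$\tr\Theta=\sum_{a+b=k}\tau_{a,b}(\E)=\bar\xi(T_k)\,.$$
Comparing the two computations proves the lemma.
\end{proof}

\begin{theorem}\label{theorem congruence}
Let $(M,\F)$ be an unobstructed family on a variety with a full exceptional collection. Then $\int_M\xi(\Lw(D))\in p\Z$ for all $D\in\D$.
\end{theorem}
\begin{proof}
For $k\geqslant0$ and $D'\in\D$ of degree $d-k$, Lemmas \ref{lemma parts}, \ref{lemma derivation} and \ref{lemma divergence} give
\begin{equation}\label{equation Lk}
\bar\xi(L_kD')=s_k\,\bar\xi(R_{-1}D')+(k+1)\,s_{k-1}\,\bar\xi(D')\,.
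\end{equation}
This also holds for $k=-1$ if the last term is omitted, because $L_{-1}=R_{-1}$ and $s_{-1}=1$.

We may assume that $D$ has degree $d+1$. For $k\geqslant-1$, put
$$D_k=\frac{R_{-1}^{k+1}D}{(k+1)!}\in\D\,,\qquad u_k=(k+2)\,s_k\,\bar\xi(D_{k+1})\,,$$
and set $u_{-2}=0$. The element $D_k$ has degree $d-k$, so it vanishes for $k>d$, and $u_d=0$. Since $R_{-1}D_k=(k+2)D_{k+1}$, equation \eqref{equation Lk} becomes $\bar\xi(L_kD_k)=u_k+u_{k-1}$. Therefore
$$\bar\xi(\Lw(D))=\sum_{k=-1}^{d}(-1)^k(u_k+u_{k-1})=0\,.$$
The theorem follows from \eqref{equation cycle}.
\end{proof}

\end{document}
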